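# First and second order Γ-limits for charged zigzag walls in three-dimensional ferromagnetic films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a head-to-head wall in a uniaxial ferromagnetic film whose wall width $\varepsilon$ and thickness $\tau$ tend to zero. For a reduced two-dimensional model, Knüpfer and Shi showed that the energy Γ-converges to an anisotropic line energy. Its minimizers are highly degenerate when the stray field parameter $\lambda$ exceeds $1$. We prove this limit for the full three-dimensional micromagnetic energy, with no relation between $\varepsilon$ and $\tau$. We also treat all $\lambda=o(|\ln\max\{\varepsilon,\tau\}|)$, a range which is optimal for the reduced model. We then compute the Γ-limit at the next order. For $\lambda>1$ it is finite only on graphs with slope $\pm\sqrt{\lambda-1}$ almost everywhere, where it is a renormalized Coulomb energy. For a $C^2$ background field, its minimizers consist of straight facets up to a closed null set, and they are polygons if $\lambda<3/2$.

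## 1. Introduction and statement of main results

When two antiparallel domains of a ferromagnetic film meet head-on, the wall between them carries a net magnetic charge. The wall can dilute this charge by becoming longer, and in experiments it often folds into a zigzag with a definite angle [HS].

Knüpfer and Shi [KS] analysed this effect for a reduced energy with in-plane magnetization. Their Γ-convergence theorem leaves three questions open. First, the reduction from three dimensions is formal, see [KS, Remark 1.3]. Second, the strength $\lambda$ of the stray field is fixed. Third, the limit does not select zigzags: for $\lambda>1$, every graph with slope at most $\sqrt{\lambda-1}$ is a minimizer, including the straight wall. This paper addresses all three.

**Setting.** Let $Q=\mathbb R\times(\mathbb R/\ell\mathbb Z)$ with $\ell>0$. For $\varepsilon\in(0,\frac14)$, $\tau\in[0,\frac14)$ and $\lambda\ge0$ put
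$$\delta=\max\{\varepsilon,\tau\},\qquad L=|\ln\delta| .$$
Fix a background field $M\in C^1(Q;\mathbb R^2)$ with $M=\pm e_1$ for large $\pm x_1$.

For $\tau>0$, the admissible class $\mathcal A$ consists of all $m\in H^1_{\rm loc}(Q\times[0,\tau];\mathbb S^2)$ with
$$m=\pm e_1\qquad\text{for }\pm x_1>1. \tag{1.1}$$
The stray field $\mathbf h$ is the orthogonal projection in $L^2(Q\times\mathbb R)$ of $(m-M)\chi_{Q\times(0,\tau)}$ onto gradient fields. With $\langle f\rangle=\frac1\tau\int_{Q\times(0,\tau)}f$, the energy is
$$E[m]=G[m]+\frac\lambda LS[m],\qquad G[m]=\frac12\Big\langle\varepsilon|\nabla m|^2+\frac{m_2^2+m_3^2}{\varepsilon}\Big\rangle,\qquad S[m]=\frac\pi{\tau^2}\int_{Q\times\mathbb R}|\mathbf h|^2. \tag{1.2}$$
This is an exact rescaling of the micromagnetic energy (Section 1.2).

The value $\tau=0$ stands for the reduced model of [KS]. Then $m\in H^1_{\rm loc}(Q;\mathbb S^1)$ satisfies (1.1), $m_3=0$, $\langle f\rangle=\int_Qf$, and $S[m]=\frac\pi2\||\nabla|^{-1/2}\nabla\cdot(m-M)\|_{L^2}^2$.

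Let $\mathcal A_0$ be the set of $u_0\in BV_{\rm loc}(Q;\{\pm1\})$ with $u_0=\pm1$ for $\pm x_1>1$. We write $m\to u_0$ if $\langle|m-u_0e_1|\rangle\to0$. For $u_0\in\mathcal A_0$ with jump set $J$ and normal $n$, the line energy of [KS] is
$$E_0[u_0]=2\int_Jf_\lambda(n)\,d\mathcal H^1,\qquad f_\lambda(\xi)=\min_{t\ge|\xi|}\Big(t+\frac{\lambda\xi_1^2}{t}\Big).$$
By [KS, Proposition 4.1], its minimum is $e(\lambda)=2\ell(1+\lambda)$ for $\lambda\le1$ and $e(\lambda)=4\ell\sqrt\lambda$ for $\lambda>1$.

**Main results and discussion.** All limits are taken along sequences of parameters with $\delta\to0$. No relation between $\varepsilon$ and $\tau$ is assumed.

**Theorem 1.1 (Γ-convergence).**

1. Let $\lambda\to\lambda_0\in[0,\infty)$. Every sequence of bounded energy has a subsequence converging to an element of $\mathcal A_0$, and $E$ Γ-converges to $E_0$ with parameter $\lambda_0$.
2. Let $\lambda\to\infty$ and $\lambda/L\to0$. Then $E/\sqrt\lambda$ Γ-converges to $2|\partial_1u_0|(Q)\in[0,\infty]$. Here $u_0:Q\to[-1,1]$ satisfies $u_0=\pm1$ for $\pm x_1>1$, and convergence means that the thickness average of $m$ tends to $u_0e_1$ weakly* in $L^\infty$.
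3. In particular, $\inf E/e(\lambda)\to1$ whenever $\lambda/L\to0$. If $\tau=0$ and $\lambda/L$ has a positive finite limit, then $\liminf\,(\inf E/e(\lambda))>1$.

For $\tau=0$ and fixed $\lambda$, part 1 is [KS, Theorem 1.1]. If the film is thicker than the wall, the logarithm is cut off by $\tau$ instead of $\varepsilon$.

For the next order, fix $\lambda>0$ and put $\Lambda=\max\{1,\lambda\}$ and $s=\sqrt{\Lambda-1}$. Let
$$\mathcal Z=\{\gamma\in{\rm Lip}(\mathbb R/\ell\mathbb Z;[-1,1]):\ |\gamma'|=s\text{ a.e.}\}.$$
For $\gamma\in\mathcal Z$ put $u_\gamma(x)={\rm sgn}(x_1-\gamma(x_2))$ and $\Gamma(y)=(\gamma(y),y)$. With the periodic Coulomb kernel $K(x)=\frac1{|x|}+\sum_{j\in\mathbb Z\setminus\{0\}}\big(\frac1{|x+j\ell e_2|}-\frac1{|j|\ell}\big)$, define
$$W(\gamma)=\int_0^\ell\!\int_{-\ell/2}^{\ell/2}\Big(K\big(\Gamma(y+h)-\Gamma(y)\big)-\frac1{\sqrt\Lambda|h|}\Big)dh\,dy-\int_0^\ell(K*\nabla\cdot M)(\Gamma(y))\,dy .$$
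The singular part of the first integrand is nonnegative, so $W(\gamma)\in(-\infty,\infty]$. It is finite if $\gamma$ has finitely many corners.

The wall core contributes a constant, which depends on $\varepsilon_*=\lim\varepsilon/\delta$ and $\tau_*=\lim\tau/\delta$. Let $a(t)=2(t-1+e^{-t})/t^2$, $b(t)=(1-e^{-t})/t$ and $z=\pi\varepsilon_*k/2$, and set
$$c_{\rm ch}=\int_0^\infty\Big(\frac{a(\tau_*k)z^2}{\sinh^2z}-e^{-k}\Big)\frac{dk}k,\quad c_{\rm N}=2\int_0^\infty\frac{a(\tau_*k)z^2}{\cosh^2z}\frac{dk}k,\quad c_{\rm B}=\frac4{\tau_*}\int_0^\infty\frac{b(\tau_*k)z^2}{\cosh^2z}\frac{dk}{k^2}.$$
Here $a(0)=b(0)=1$, $z/\sinh z=1$ if $\varepsilon_*=0$, and $c_{\rm B}=\infty$ if $\tau_*=0$. Finally, let
$$c_0=\frac14\int_Q(K*\nabla\cdot M)\,\nabla\cdot M+\frac{2\ell}{\sqrt\Lambda}\ln(\sqrt\Lambda\ell),\qquad c_*=c_0+\sqrt\Lambda\ell\Big(\frac{2c_{\rm ch}}\Lambda+\min\Big\{\Big(1-\frac1\Lambda\Big)c_{\rm N},\,c_{\rm B}\Big\}\Big).$$

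**Theorem 1.2 (Second order Γ-convergence).** Let $\lambda>0$ be fixed, let $\varepsilon/\delta\to\varepsilon_*$ and $\tau/\delta\to\tau_*$, and put $F=\frac L\lambda(E-e(\lambda))$.

1. If $F[m]\le C$, then a subsequence converges to $u_\gamma$ for some $\gamma\in\mathcal Z$.
2. If $m\to u_\gamma$ with $\gamma\in\mathcal Z$, then $\liminf F[m]\ge W(\gamma)+c_*$.
3. For each $\gamma\in\mathcal Z$ there is a sequence $m\to u_\gamma$ with $\limsup F[m]\le W(\gamma)+c_*$.

Consequently $W$ attains its minimum on $\mathcal Z$, and
$$\inf E=e(\lambda)+\frac\lambda L\big(\min W+c_*\big)+o\Big(\frac1L\Big).$$
Every sequence with $E[m]\le\inf E+o(1/L)$ has a subsequence converging to $u_\gamma$, where $\gamma$ minimizes $W$.

**Theorem 1.3 (Shape of the wall).** Let $\lambda>1$ and $M\in C^2$, and let $\gamma$ minimize $W$ on $\mathcal Z$.

1. Outside a closed set of measure zero, $\gamma$ is locally affine with slope $\pm\sqrt{\lambda-1}$.
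2. If $\lambda<3/2$, then $\gamma$ is piecewise affine with finitely many corners.

Thus for $\lambda>1$ the next order excludes the straight wall and fixes the zigzag angle. The teeth do not become finer as $\delta\to0$. The minimum in $c_*$ is the choice between a Néel core and a Bloch core. Unlike the leading order, the next order depends on $M$. We do not determine the limit when $\lambda\gtrsim L$, and we do not know whether Theorem 1.3(2) holds for $\lambda\ge3/2$.

The logarithmic $H^{1/2}$ energy of an interface goes back to [ABS]. Its upper bound by the perimeter appears in [DKO] and, with the sharp constant, in [KMN], where a three-dimensional Γ-limit is derived for perpendicular anisotropy. A decomposition over length scales was used in [CGM] to obtain relaxed line energies for dislocations. Second order limits for sharp interfaces with an isotropic dipolar kernel were found in [MS] and, using autocorrelation functions, in [KS2]. Our use of finite differences is close to the last of these. A zigzag wall in a different micromagnetic regime is studied in [IM].

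**Notation.** Sequence indices are suppressed. Constants $C,c$ depend on $\ell$ and $M$, and on objects held fixed in the argument at hand. We write $\|\cdot\|$ for the $L^2(Q)$ norm of a function and $\|Du\|$ for the total variation. The Fourier transform on $Q$ is unitary, and $\int d\xi$ extends over $\mathbb R\times\frac{2\pi}\ell\mathbb Z$.

Let $\mathcal U$ be the set of $u\in BV_{\rm loc}(Q;[-1,1])$ with $u=\pm1$ for $\pm x_1>1$. For $u\in\mathcal U$ put $\hat u=\widehat{\partial_1u}/(i\xi_1)$. For $u_0\in\mathcal A_0$ we orient $n$ by $Du_0=2n\,\mathcal H^1\llcorner J$, so that $\int_Jn_1=\ell$. Given $m\in\mathcal A$, we denote by $(u,v)$ the thickness average of $(m_1,m_2)$, and we put $\sigma=\partial_1u+\partial_2v-\nabla\cdot M$.

### 1.1. Overview and strategy for the proofs

**Liminf inequalities.** At length scales between $\delta$ and $1$, the stray field acts on $u$ through the symbol $\lambda\xi_1^2/|\xi|$. At each scale, the local energy dominates the contribution of the symbol $|\xi|$. We therefore use the pointwise inequality
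$$|\xi|+\lambda\xi_1^2/|\xi|\ \ge\ f_\lambda(\xi)\ \ge\ 2\sqrt\lambda\,|\xi_1| .$$
The function $f_\lambda$ is a norm on the plane, hence a superposition of one-dimensional symbols $|\xi\cdot e|$. These are estimated by finite differences. This replaces the level set construction of [KS].

The method loses only two boundary terms, at the ends of the range of scales, and these cancel in the limit. It therefore gives the next order as well, once the core is identified.

**Limsup inequalities.** At leading order we use polygons. At the next order we place the one-dimensional profile on each horizontal line.

### 1.2. Derivation of the model

Consider a film of thickness $t$, exchange length $d$ and quality factor $q$, with the wall confined to $|x_1|\le w_0$. Its energy is
$$\mathcal E=d^2\int|\nabla m|^2+q\int(m_2^2+m_3^2)+\int|\mathbf h|^2 .$$
Measuring lengths in units of $w_0$ gives $\mathcal E=2dtw_0\sqrt q\,E$, where
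$$\varepsilon=\frac d{w_0\sqrt q},\qquad\tau=\frac t{w_0},\qquad\lambda=\frac{tL}{2\pi d\sqrt q}.$$

## 2. Proof of Theorems 1.1 and 1.2 – liminf inequalities

### 2.1. Estimates at a fixed length scale

We have $|\nabla m_1|\le\sqrt{1-m_1^2}\,|\nabla m|$ and $\langle|m_1-u|^2\rangle\le2\tau\langle|\partial_3m_1|\rangle$. Hence every $m\in\mathcal A$ satisfies
$$\|Du\|\le\langle|\nabla m_1|\rangle\le G,\qquad\|v\|^2\le2\varepsilon G,\qquad\int_Q(1-u^2)=\langle|m-ue_1|^2\rangle\le4\delta G. \tag{2.1}$$
The compactness in Theorem 1.1(1) follows.

Let $\mathcal P$ be the set of even continuous $p:\mathbb R^2\to\mathbb R$ with $|p(\xi)|\le C_p\min\{1,|\xi|^2\}$. For $u\in\mathcal U$, $r>0$ and $h\in\mathbb R^2$ put
$$N_r[u;p]=\frac1r\int p(r\xi)|\hat u|^2d\xi,\qquad D_r[u;h]=\frac1{2r}\|u(\cdot+rh)-u\|^2=N_r[u;1-\cos(h\cdot\xi)].$$
For $\alpha,\beta\in[-1,1]$ one has $0\le2|\alpha-\beta|-|\alpha-\beta|^2\le2(1-\alpha^2)+2(1-\beta^2)$. Therefore
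$$\frac1r\int_Q|u(\cdot+rh)-u|-\frac2r\int_Q(1-u^2)\ \le\ D_r[u;h]\ \le\ |h\cdot Du|(Q). \tag{2.2}$$
For $h=e_1$, the first term is at least $2\ell$ by the boundary condition.

**Lemma 2.1 (Energy at one scale).** Let $p\in\mathcal P$.

1. $|N_r[u;p]|\le CC_p\|Du\|$ for all $u\in\mathcal U$ and $r>0$.
2. Let $u\to u_0$ weakly* in $L^\infty$, $r\to0$ and $\int(1-u^2)=o(r)$. Then $\liminf D_r[u;h]\ge|h\cdot Du_0|(Q)$.
3. If moreover $u_0\in\mathcal A_0$ and $\|Du\|\to\|Du_0\|$, then
$$N_r[u;p]\to N_0[u_0;p]:=\frac2\pi\int_J\int_{\mathbb R}p(kn)\frac{dk}{k^2}\,d\mathcal H^1 .$$

*Proof.* For (1), average the upper bound in (2.2) over $|h|\le1$. Part (2) follows from the lower bound in (2.2), since the difference quotients converge to $h\cdot Du_0$ as distributions.

In (3), part (2), (2.2) and Reshetnyak's continuity theorem [AFP, Theorem 2.39] give $D_r[u;h]\to|h\cdot Du_0|(Q)$. This is the claim for $p=1-\cos(h\cdot\xi)$. Every even $p\in C_c^\infty(\mathbb R^2\setminus\{0\})$ has the form $\int(1-\cos(h\cdot\xi))\varphi(h)\,dh$ with a Schwartz function $\varphi$. For such $p$ the claim follows by dominated convergence.

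By (1) at the scales $r/\eta$ and $\eta r$, the regions $r|\xi|<\eta$ and $r|\xi|>1/\eta$ contribute $O(\eta)$. The general case follows by approximation. ∎

Every seminorm $g$ on $\mathbb R^2$ can be written as
$$g(\xi)=\int_{\mathbb S^1}|\xi\cdot e|\,d\mu(e)$$
with a finite measure $\mu\ge0$, because centrally symmetric planar convex bodies are zonoids [Sch, §3.5]. This applies to $f_\lambda$, which is even and one-homogeneous, and is convex as a partial minimum of a jointly convex function.

For $0<r\le\rho$ put $w_{r,\rho}(\xi)=e^{-r|\xi|}-e^{-\rho|\xi|}$.

**Lemma 2.2 (Slicing identity).** There is $p_g\in\mathcal P$ with $C_{p_g}\le C\mu(\mathbb S^1)$ such that, for all $u\in\mathcal U$ and $0<r\le\rho$,
$$\frac\pi2\int w_{r,\rho}\,g\,|\hat u|^2d\xi=\int_r^\rho\!\int_{\mathbb S^1}D_t[u;e]\,d\mu(e)\frac{dt}t+N_r[u;p_g]-N_\rho[u;p_g].$$

*Proof.* Set
$$p_g(\xi)=\frac\pi2g(\xi)e^{-|\xi|}-\int_{\mathbb S^1}\int_1^\infty\frac{1-\cos(t\xi\cdot e)}{t^2}\,dt\,d\mu(e).$$
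This function is bounded. It is $O(|\xi|^2)$ at the origin because $\int_0^\infty(1-\cos tk)\,t^{-2}dt=\frac\pi2|k|$. Moreover,
$$\frac{p_g(r\xi)}r-\frac{p_g(\rho\xi)}\rho=\frac\pi2w_{r,\rho}\,g-\int_{\mathbb S^1}\int_r^\rho\frac{1-\cos(t\xi\cdot e)}{t^2}\,dt\,d\mu(e).$$
Integrate against $|\hat u|^2$. ∎

For $g=|\xi|$, the integral over $\mathbb S^1$ in Lemma 2.2 is at most $\|Du\|$, by (2.2).

### 2.2. Splitting of the stray field energy

By Lemma A.1, $S[m]=\int\Sigma_m\,d\xi$ with a density $\Sigma_m\ge0$. We write
$$S=S^{>\rho}+S^{r,\rho}+S^{<r},$$
where the three terms carry the weights $e^{-\rho|\xi|}$, $w_{r,\rho}$ and $1-e^{-r|\xi|}$. For $u\in\mathcal U$ put
$$I^{>\rho}[u]=\frac\pi2\int\frac{e^{-\rho|\xi|}}{|\xi|}\big|\widehat{\partial_1u}-\widehat{\nabla\cdot M}\big|^2d\xi,\qquad I^{r,\rho}[u]=\frac\pi2\int w_{r,\rho}\frac{\xi_1^2}{|\xi|}|\hat u|^2d\xi .$$

**Lemma 2.3 (Reduction to the first component).** Let $0<r\le\rho\le1$.

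1. Let $m\in\mathcal A$, $r\ge\delta$ and $\mathcal R=(1+G)(\sqrt\rho+\sqrt{\delta/r})$. Then
$$\Big|\frac\pi2\int w_{r,\rho}\frac{|\hat\sigma|^2}{|\xi|}d\xi-I^{r,\rho}[u]\Big|\le C\mathcal R,\qquad S^{r,\rho}[m]\ge I^{r,\rho}[u]-C\mathcal R .$$
2. For $u\in\mathcal U$ one has $|I^{>r}[u]-I^{>\rho}[u]-I^{r,\rho}[u]|\le C(1+\|Du\|)\sqrt\rho$.
3. If $m\in\mathcal A$ is independent of $x_3$ and $m_3=0$, then $S[m]\le I^{\delta,1}[u]+C(1+G)$.

*Proof.* Write $w=w_{r,\rho}$. Then $w\le e^{-r|\xi|}$ and $w\le\min\{1,\rho|\xi|\}$. Lemma 2.1(1) and (2.1) give
$$\int w|\xi|^2|\hat u|^2\le\frac{C\|Du\|}r,\quad\int w^2|\hat u|^2\le C\rho\|Du\|,\quad\int w|\xi||\hat v|^2\le\frac{2\varepsilon G}r,\quad\int\frac{w}{|\xi|}|\widehat{\nabla\cdot M}|^2\le C\rho .$$
Now expand $|\hat\sigma|^2$. By Cauchy–Schwarz, the cross term of $u$ and $v$ is at most $C\|v\|(G/r)^{1/2}$, and that of $u$ and $M$ is at most $C(\rho\|Du\|)^{1/2}$. The cross term of $v$ and $M$ is controlled by the two diagonal terms. This proves (2) and the first estimate in (1).

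The second estimate follows from Lemma A.1(2), because $\tau\int w|\hat\sigma|^2\le C(1+G)\delta/r$.

For (3) we use Lemma A.1(1) and $a(t)\le\min\{1,2/t\}$. Since $|\hat\sigma|\le C|\xi|$, we have $S^{>1}\le C$. The term $S^{\delta,1}$ is covered by (1). In $S^{<\delta}$, the field $M$ contributes $O(\delta)$. The multiplier $(1-e^{-\delta|\xi|})a(\tau|\xi|)|\xi|$ is at most $\varepsilon|\xi|^2$ if $\delta=\varepsilon$, and at most $\frac2\tau\min\{1,\tau^2|\xi|^2\}$ if $\delta=\tau$. In both cases $u$ and $v$ contribute at most $CG$. ∎

For $u_0\in\mathcal A_0$, Lemma 2.1(3) yields, as $\rho\to0$,
$$I^{\rho,1}[u_0]=\int_\rho^1N_t\big[u_0;\tfrac\pi2\xi_1^2e^{-|\xi|}\big]\frac{dt}t=\Big(2\int_Jn_1^2\,d\mathcal H^1+o(1)\Big)\ln\frac1\rho. \tag{2.3}$$
By Lemma 2.3(2), the same asymptotics hold for $I^{>\rho}[u_0]$.

### 2.3. Estimate for the leading order terms

Assume $\lambda\le CL$ and $E[m]\le C\sqrt{1+\lambda}$. Take $r=L\delta$ and $\rho=1/L$. Then $\ln(\rho/r)=L-2\ln L$, and $\int(1-u^2)=o(r)$ by (2.1).

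Let $g_0,g_1$ be seminorms with $g_1\le g_0+\lambda\xi_1^2/|\xi|$, whose measures $\mu_0,\mu_1$ have mass $O(\sqrt{1+\lambda})$. Lemmas 2.1(1), 2.2 and 2.3(1) give
$$E[m]\ge G+\frac\lambda LS^{<r}+\frac1L\int_r^\rho\!\int_{\mathbb S^1}D_t[u;e]\,d(\mu_1-\mu_0)(e)\frac{dt}t-o(\sqrt{1+\lambda}). \tag{2.4}$$

*Liminf inequalities in Theorem 1.1.* Take $g_0=|\xi|$. The term with $\mu_0$ is then absorbed by $G$. By Lemma 2.1(2),
$$\liminf\ \inf_{t\in[r,\rho]}D_t[u;e]\ \ge\ |e\cdot Du_0|(Q).$$
For part 1, take $g_1=f_{\lambda'}$ with $\lambda'<\lambda_0$, or with $\lambda'=0$ if $\lambda_0=0$. Fatou's lemma gives $\liminf E\ge2\int_Jf_{\lambda'}(n)$, and we let $\lambda'\to\lambda_0$. For part 2, take $g_1=2\sqrt\lambda|\xi_1|$. ∎

*Optimality of the range in Theorem 1.1(3).* Let $\tau=0$ and let $\lambda/L$ have a positive finite limit. Suppose that $E[m]\le(4\ell+o(1))\sqrt\lambda$ along a subsequence.

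With $g_0=4|\xi|$ and $g_1=4\sqrt\lambda|\xi_1|$, (2.4) shows that $G\ge\ell\sqrt\lambda$ eventually. With $g_0=|\xi_2|$ and $g_1=(2\sqrt\lambda-1)|\xi_1|$, it gives some $t\in[r,\rho]$ with
$$G-D_t[u;e_2]+\tfrac\lambda LS^{<r}\le o(G).$$
Since $D_t[u;e_2]\le\int|\partial_2u|\le G-\frac\varepsilon2\|\partial_1m\|^2$, we obtain
$$D_t[u;e_2]=(1-o(1))G,\qquad\varepsilon\|\partial_1m\|^2=o(G),\qquad S^{<r}=o(G).$$

The last two relations and $|\xi|/(1-e^{-r|\xi|})\le|\xi|+1/r$ imply $\int_{|\xi|\le R/\varepsilon}\xi_2^2|\hat v|^2=o(G/\varepsilon)$ for every $R$. Also $\int_{|\xi|>R/\varepsilon}|\hat v|^2\le2\varepsilon G/R^2$. Choose $h\in[\varepsilon/8,\varepsilon/4]$ with $t/h\in\mathbb N$, and let $\Delta_h$ denote the difference in direction $e_2$ with step $h$. It follows that $\|\Delta_hv\|^2=o(\varepsilon G)$.

The function $\psi(\alpha)=\alpha|\alpha|$ satisfies
$$\tfrac12|\alpha-\beta|^2\le|\psi(\alpha)-\psi(\beta)|\le|\alpha^2-\beta^2|+|\alpha-\beta|^2 .$$
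Using $u^2+v^2=1$, we conclude that
$$D_t[u;e_2]\le\frac1h\int|\Delta_h\psi(u)|\le\frac{2\|v\|\|\Delta_hv\|+\|\Delta_hu\|^2}h\le o(G)+\frac G2 .$$
This is a contradiction. ∎

### 2.4. Energy of the wall core

For the rest of Section 2, $\lambda>0$ is fixed. For $R\ge1$ and $\phi\in\mathbb R$ put
$$H(R,\phi)=\int_0^\infty(1-e^{-Rk})\Big[\frac{2a(\tau_*k)}\Lambda\frac{z^2}{\sinh^2z}+\Big(2\big(1-\tfrac1\Lambda\big)a(\tau_*k)\cos^2\phi+\frac{4b(\tau_*k)}{\tau_*k}\sin^2\phi\Big)\frac{z^2}{\cosh^2z}\Big]\frac{dk}k ,$$
with the convention $\infty\cdot0=0$. The minimum over $\phi$ is attained at $0$ or $\pi/2$. Since $\int_0^\infty(e^{-k}-e^{-Rk})\frac{dk}k=\ln R$, we have as $R\to\infty$
$$H(R,\phi)-\frac2\Lambda\ln R\ \to\ \frac{2c_{\rm ch}}\Lambda+\Big(1-\frac1\Lambda\Big)c_{\rm N}\cos^2\phi+c_{\rm B}\sin^2\phi. \tag{2.5}$$

**Proposition 2.4 (Core energy).** Let $\gamma\in\mathcal Z$, $m\to u_\gamma$ and $G[m]\to2\sqrt\Lambda\ell$. Then for each $R\ge1$,
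$$\liminf S^{<R\delta}[m]\ge\sqrt\Lambda\ell\,\min_\phi H(R,\phi).$$
Suppose in addition that $m$ is independent of $x_3$ and that $(m_2,m_3)$ is parallel to a fixed vector $(\cos\phi,\sin\phi)$, where $\phi=0$ if $\tau_*=0$. Then $S^{<R\delta}[m]\to\sqrt\Lambda\ell\,H(R,\phi)$.

*Proof.* We may pass to subsequences. Note that $\|Du_\gamma\|=2\sqrt\Lambda\ell$.

*Step 1: Reduction to a slice.* Let $\tau>0$. We have $\|Du\|\le G-\frac\varepsilon2\langle|\partial_3m|^2\rangle$. By lower semicontinuity, $\varepsilon\langle|\partial_3m|^2\rangle\to0$, and hence $\langle|\partial_3m_1|\rangle\to0$ by Cauchy–Schwarz.

Choose a horizontal slice $m^*$ with $G[m^*]\le G[m]$. Then $\langle|m-m^*|^2\rangle=o(\tau)$. Indeed, this quantity is at most $\tau^2\langle|\partial_3m|^2\rangle$, which suffices if $\varepsilon_*>0$. It is also at most $2\tau\langle|\partial_3m_1|\rangle+C\varepsilon$, which suffices if $\varepsilon_*=0$.

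By Lemma A.1(3), we may replace $m$ by $m^*$. The hypotheses persist by lower semicontinuity. We may also drop $M$, whose own contribution is $O(R\delta)$. It remains to study
$$\frac1\delta\int P(\delta\xi)\hat m\cdot\overline{\hat m}\,d\xi,\qquad P(\xi)=(1-e^{-R|\xi|})\Big(\frac\pi2a\big(\tfrac\tau\delta|\xi|\big)\frac{\xi\otimes\xi}{|\xi|}+\frac{\pi\delta}\tau b\big(\tfrac\tau\delta|\xi|\big)e_3\otimes e_3\Big), \tag{2.6}$$
where the last term is absent if $\tau=0$.

If $\varepsilon_*=0$, then $\delta=\tau$ eventually, $P$ is bounded, and $\int(m_2^2+m_3^2)=o(\delta)$. Both claims then follow from Lemma 2.1(3) with $p=P_{11}$. From now on let $\varepsilon_*>0$.

*Step 2: A first order equation.* Let $X(m)=e_1-m_1m$. The orbits of $X$ in $\mathbb S^2\setminus\{\pm e_1\}$ are
$$q_\phi(t)=\Big(\tanh t,\ \frac{\cos\phi}{\cosh t},\ \frac{\sin\phi}{\cosh t}\Big).$$
Let $\nu(x_2)=(1,-\tilde\gamma'(x_2))/\sqrt\Lambda$, where the $\tilde\gamma$ are mollifications of $\gamma$. Then $|\nu|\le1$. If $\tilde\gamma\to\gamma$ slowly enough, then $\varepsilon\|\nu'\|_\infty\to0$ and $\int\nu\cdot\nabla u\to2\sqrt\Lambda\ell$.

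Put $Y=\varepsilon\nabla m-X(m)\otimes\nu$. Completing the square gives
$$\frac1{2\varepsilon}\int_Q\Big(|Y|^2+(1-|\nu|^2)(1-u^2)\Big)=G-\int_Q\nu\cdot\nabla u\ \to\ 0. \tag{2.7}$$

*Step 3: Distribution of values.* Let $\omega_\varepsilon$ be the image of $dx/\varepsilon$ under $(\nu,m)$, restricted to $\overline{B_1}\times(\mathbb S^2\setminus\{\pm e_1\})$. Since $\int(1-m_1^2)\,d\omega_\varepsilon\le2G$, we may assume that $\omega_\varepsilon\to\omega$ vaguely.

For a compactly supported $C^1$ function $\Psi$ we have $\int_Q\partial_1[\Psi(\nu,m)]=0$. The integrand vanishes outside a set of area $O(\varepsilon)$, so (2.7) gives $\int X\cdot\nabla_m\Psi\,d\omega=0$. In the coordinates $m=q_\phi(t)$, this means $\omega=dt\otimes\varpi(d\nu,d\phi)$ for some measure $\varpi$. By (2.7), $\varpi$ is concentrated on $\{|\nu|=1,\ \nu_1=\Lambda^{-1/2}\}$.

For $\psi\in C([-1,1])$, (2.7) also gives
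$$\ell\int_{-1}^1\psi=\int_Q\psi(u)\,\partial_1u=\frac1{\sqrt\Lambda}\int\psi(m_1)(1-m_1^2)\,d\omega_\varepsilon+o(1).$$
Taking $\psi\in C_c((-1,1))$ shows that $\varpi$ has mass $\sqrt\Lambda\ell$. Taking $\psi=1$ shows that $(1-m_1^2)\omega_\varepsilon$ loses no mass in the limit. Hence $\int\Psi\,d\omega_\varepsilon\to\int\Psi\,d\omega$ for all continuous $\Psi$ with $|\Psi|\le C(1-m_1^2)$.

*Step 4: Convergence of the spectrum.* Let $\Theta_t$ be the flow of $X$, and fix $h\in\mathbb R^2$. Gronwall's inequality on the segment from $x$ to $x+\varepsilon h$ gives, for a.e. $x$,
$$\big|m(x+\varepsilon h)-\Theta_{\nu(x)\cdot h}(m(x))\big|\le C_h\int_0^1\Big(|Y|+\varepsilon\|\nu'\|_\infty\sqrt{1-u^2}\Big)(x+t\varepsilon h)\,dt .$$
The squared $L^2$ norm of the right side is $o(\varepsilon)$. Moreover, $|\Theta_t(m)-m|^2\le C_t(1-m_1^2)$. Step 3 therefore gives, for each $\zeta\in\mathbb R^3$,
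$$\frac1\varepsilon\big\|\zeta\cdot(m(\cdot+\varepsilon h)-m)\big\|^2\to\int\!\!\int_{\mathbb R}\big|\zeta\cdot(q_\phi(t+\nu\cdot h)-q_\phi(t))\big|^2dt\,d\varpi .$$
The left side is at most $2G|\zeta|^2|h|^2$. We integrate against Schwartz functions of $h$, as in Lemma 2.1, and polarize in $\zeta$. This yields
$$\frac1\varepsilon\int B(\varepsilon\xi)\hat m\cdot\overline{\hat m}\,d\xi\ \to\ \int\!\!\int_{\mathbb R}B(k\nu)\hat q_\phi(k)\cdot\overline{\hat q_\phi(k)}\,dk\,d\varpi \tag{2.8}$$
for every even, real symmetric matrix field $B\in C_c(\mathbb R^2\setminus\{0\})$.

*Step 5: Conclusion.* The Fourier transform of $\tanh$ is imaginary, with squared modulus $\frac\pi2\sinh^{-2}(\pi k/2)$. That of $1/\cosh$ is real, with square $\frac\pi2\cosh^{-2}(\pi k/2)$. Hence there is no cross term between them.

Inserting the limit of the symbols $\frac\varepsilon\delta P(\frac\delta\varepsilon\,\cdot)$ into the right side of (2.8) gives $\int H(R,\phi)\,d\varpi$. Since $P\ge0$, the lower bound follows by cutting $P$ off to compact sets, truncating the factor $\delta/\tau$, and using monotone convergence.

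Under the additional hypothesis, $\varpi$ is concentrated on the angles $\phi$ and $\phi+\pi$. In (2.6), the region $\varepsilon|\xi|<\eta$ contributes at most $C_R\eta G$, by Lemma 2.1(1) and $\|(m_2,m_3)\|^2\le2\varepsilon G$. The region $\varepsilon|\xi|>1/\eta$ contributes at most $C_R\eta\varepsilon\|\nabla m\|^2$. This gives the asserted convergence. ∎

### 2.5. Conclusion of the proof at the next order

*Proof of Theorem 1.2(1) and (2).* Let $F[m]\le C$. Put $\beta=G-2\sqrt\Lambda\ell$, so that
$$F=\frac L\lambda\beta-\frac{2\ell}{\sqrt\Lambda}L+S. \tag{2.9}$$
Along a subsequence, $m\to u_0\in\mathcal A_0$ and $\beta\to\beta_0\ge2\mathcal H^1(J)-2\sqrt\Lambda\ell$.

We use $\xi_1^2/|\xi|\ge\Lambda^{-1}(2\sqrt\Lambda|\xi_1|-|\xi|)$ and put $p=\Lambda^{-1}(2\sqrt\Lambda\,p_{|\xi_1|}-p_{|\xi|})$. Fix $R\ge1\ge\rho$. Lemmas 2.2 and 2.3(1), together with (2.1) and (2.2), give
$$S^{R\delta,\rho}\ge\Big(\frac{2\ell}{\sqrt\Lambda}-\frac\beta\Lambda\Big)\Big(L-\ln\frac R\rho\Big)+N_{R\delta}[u;p]-N_\rho[u;p]-C(\rho^{1/2}+R^{-1/2}).$$
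We have $(\frac1\lambda-\frac1\Lambda)\beta\ge0$, because either $\lambda=\Lambda$, or $\Lambda=1$ and $G\ge2\ell$. Hence
$$F\ge\Big(\frac\beta\Lambda-\frac{2\ell}{\sqrt\Lambda}\Big)\ln\frac R\rho+S^{>\rho}+S^{<R\delta}+N_{R\delta}[u;p]-N_\rho[u;p]-C(\rho^{1/2}+R^{-1/2}). \tag{2.10}$$
By Lemma A.1(2) and Fatou's lemma, $\liminf S^{>\rho}\ge I^{>\rho}[u_0]$.

*Step 1: The limit is a zigzag.* Take $R=1$ in (2.10) and let $\delta\to0$. The terms $N$ are bounded uniformly in $\rho$. Divide by $\ln(1/\rho)$ and let $\rho\to0$. By (2.3),
$$\beta_0+2\Lambda\int_Jn_1^2\le2\sqrt\Lambda\ell. \tag{2.11}$$
The lower bound for $\beta_0$ and $\int_Jn_1=\ell$ now give $\int_J(1-\sqrt\Lambda n_1)^2\le0$. Thus $n_1=\Lambda^{-1/2}$ a.e. and $\mathcal H^1(J)=\sqrt\Lambda\ell$. By (2.11), $\beta_0=0$.

Since $\partial_1u_0\ge0$, we have $u_0={\rm sgn}(x_1-\gamma(x_2))$ for some $\gamma$ with $|\gamma|\le1$. The identity $|\partial_2u_0|=s\,\partial_1u_0$ shows that $\gamma$ is Lipschitz. The value of $n_1$ then gives $|\gamma'|=s$ a.e. This proves part 1.

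*Step 2: The boundary terms cancel.* Since $\beta_0=0$, we have $\|Du\|\to\|Du_0\|$. Lemma 2.1(3) therefore applies with $r=R\delta$ whenever $R\to\infty$ and $R\delta\to0$. By a diagonal argument,
$$\lim_{R\to\infty}\limsup_{\delta\to0}\big|N_{R\delta}[u;p]-N_0[u_0;p]\big|=0 .$$
Also $N_\rho[u;p]\to N_\rho[u_0;p]$ for fixed $\rho$, and $N_\rho[u_0;p]\to N_0[u_0;p]$ as $\rho\to0$.

Proposition 2.4 and (2.10) now yield
$$\liminf F\ge\Big(I^{>\rho}[u_\gamma]-\frac{2\ell}{\sqrt\Lambda}\ln\frac1\rho\Big)+\sqrt\Lambda\ell\Big(\min_\phi H(R,\phi)-\frac2\Lambda\ln R\Big)-o(1),$$
where $o(1)\to0$ as $R\to\infty$ and $\rho\to0$. By Lemma A.2 and (2.5), the right side tends to $W(\gamma)+c_*$. ∎

## 3. Proof of Theorems 1.1 and 1.2 – limsup inequalities

We use the truncated profile of [KMN, KS]. With $\theta(t)=\arcsin\tanh t$, let
$$\theta_\varepsilon(t)=\frac\pi2\,\frac{\theta(t/\varepsilon)}{\theta(\varepsilon^{-1/2})}\quad\text{for }|t|\le\sqrt\varepsilon,\qquad\theta_\varepsilon(t)=\pm\frac\pi2\quad\text{for }\pm t\ge\sqrt\varepsilon .$$
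This function is odd and nondecreasing. Since $1\le\frac\pi2/\theta(\varepsilon^{-1/2})\le1+C\varepsilon$, we have
$$\cos\theta_\varepsilon(t)\le\frac1{\cosh(t/\varepsilon)},\qquad\frac12\int_{\mathbb R}\Big(\varepsilon\theta_\varepsilon'^2+\frac{\cos^2\theta_\varepsilon}\varepsilon\Big)dt\le2+C\varepsilon. \tag{3.1}$$

### 3.1. Recovery sequences at leading order

**Lemma 3.1 (Polygonal walls).** Let the jump set $J$ of $u_0\in\mathcal A_0$ consist of at most $\varepsilon^{-1/2}$ segments contained in $\{|x_1|\le1-\sqrt\varepsilon\}$. Then there is $m\in\mathcal A$, independent of $x_3$, such that for every $\eta>0$
$$\|m-u_0e_1\|^2\le C\varepsilon\|Du_0\|,\qquad G\le(1+C\varepsilon)(\|Du_0\|+2\pi n_0\sqrt\varepsilon),\qquad S\le(1+\eta)I^{\delta,1}[u_0]+C_\eta\|Du_0\|,$$
where $n_0$ is the number of segments.

*Proof.* Let $d=u_0\,{\rm dist}(\cdot,J)$ and $m=(\sin\theta_\varepsilon(d),\cos\theta_\varepsilon(d),0)$. The set $\{|d|=t\}$ has length at most $2\mathcal H^1(J)+2\pi n_0t$, and $\|Du_0\|\ge2\ell$. The first two estimates follow from (3.1) and the coarea formula.

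The third follows from Lemma 2.3(3), because $I^{\delta,1}$ is a nonnegative quadratic form whose value at $u-u_0$ is at most $C\|u-u_0\|^2/\delta$. ∎

The upper Γ-limit is lower semicontinuous. It therefore suffices to treat a class of limits which is dense in energy.

*Limsup inequality in Theorem 1.1(1).* For a polygonal $u_0$ with $J\subset\{|x_1|<1\}$, Lemma 3.1 and (2.3) bound the upper Γ-limit by $2\int_J(1+\lambda_0n_1^2)$. This equals $E_0[u_0]$ if $\sqrt{\lambda_0}|n_1|\le1$ on $J$.

Such polygons are dense in energy, as in [KS, Section 3.1]. First compress $u_0$ slightly in $x_1$. Then approximate it by polygons with converging perimeter [Mag, Remark 13.13], so that $E_0$ converges by Reshetnyak's theorem. Finally, replace each edge with $\sqrt{\lambda_0}|n_1|>1$ by a fine zigzag with $|n_1|=\lambda_0^{-1/2}$. The length grows by the factor $\sqrt{\lambda_0}|n_1|$, so $E_0$ is unchanged. ∎

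*Limsup inequality in Theorem 1.1(2).* It suffices to treat $u_0\in\mathcal A_0$ whose jump set consists of finitely many horizontal and vertical segments in $\{|x_1|<1\}$.

To see this, compress a general $u_0$ in $x_1$ and average it over the cells of a fine grid. This does not increase $|\partial_1u_0|(Q)$. In each row of the grid, the result is a finite convex combination of the step functions ${\rm sgn}(u_0-t)$, $|t|<1$. By the coarea formula, their averaged variation equals that of $u_0$. Laminating these functions in $x_2$ gives the required weak* approximation.

Let $\gamma$ be a sawtooth with mean zero, slopes $\pm\sqrt{\lambda-1}$ and pieces of length $h_0=\ell/(2\lceil\lambda\rceil)$. Put $\tilde u(x)=u_0(x_1-\gamma(x_2),x_2)$. Since $\|\gamma\|_\infty\to0$, we have $\tilde u\to u_0$. The jump set of $\tilde u$ has $O(\lambda)$ segments, and
$$\|D\tilde u\|\le\sqrt\lambda\,|\partial_1u_0|(Q)+C .$$

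By the proof of Lemma A.2, $I^{\delta,1}[\tilde u]$ is one quarter of the self-interaction of $\partial_1\tilde u$ through the periodization of the kernel
$$0\le(|x|^2+\delta^2)^{-1/2}-(|x|^2+1)^{-1/2}\le|x|^{-3}.$$
On each oblique segment, $|\partial_1\tilde u|=2\,dx_2$. Pairs of points on the same segment therefore contribute at most
$$\frac12|\partial_1u_0|(Q)\int_{-h_0}^{h_0}\frac{dh}{\sqrt{\lambda h^2+\delta^2}}\le|\partial_1u_0|(Q)\,\frac{L+C}{\sqrt\lambda}.$$

For the other pairs we use $|x-x'|\ge|x_2-x_2'|$. Those with $|x_2-x_2'|>h_0$ contribute $O(\ln\lambda)$. Each remaining pair either has distance at least $c(u_0)>0$, or is separated in $x_2$ by one of the $O(\lambda)$ endpoints of segments. Each endpoint contributes $O(h_0)$, so these pairs give $O(1)$ in total.

Lemma 3.1 applied to $\tilde u$ now gives
$$E[m]\le(2+\eta+o(1))\sqrt\lambda\,|\partial_1u_0|(Q)+C_\eta\frac\lambda L\sqrt\lambda .$$
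Since $\lambda/L\to0$ and $\eta$ is arbitrary, this proves part 2. The first claim in part 3 follows from parts 1 and 2 by passing to subsequences. ∎

### 3.2. Recovery sequences at the next order

*Proof of Theorem 1.2(3).* We may assume $W(\gamma)<\infty$. Take $\phi=0$ if $(1-\frac1\Lambda)c_{\rm N}\le c_{\rm B}$, and $\phi=\pi/2$ otherwise. In the second case $\tau_*>0$. With $\eta=\sqrt{\Lambda\varepsilon}$, define
$$m=\big(\sin\theta_\varepsilon(t),\ \cos\theta_\varepsilon(t)\cos\phi,\ \cos\theta_\varepsilon(t)\sin\phi\big),\qquad t=\frac{x_1-(1-\eta)\gamma(x_2)}{\sqrt\Lambda}.$$
Then $m\in\mathcal A$ and $m\to u_\gamma$. Since $|\nabla t|\le1$, (3.1) gives $G\le2\sqrt\Lambda\ell+C\varepsilon$. Thus the first term in (2.9) is at most $o(1)$. By lower semicontinuity, $G\to2\sqrt\Lambda\ell$, so Proposition 2.4 applies.

Fix $R\ge1\ge\rho$. We estimate $S$ using Lemma A.1(1) and $a,b\le1$.

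*Small scales.* By Proposition 2.4, $S^{<R\delta}\to\sqrt\Lambda\ell\,H(R,\phi)$.

*The third component.* We have $|\hat m_3|\le C\varepsilon|\widehat{\partial_1u_{(1-\eta)\gamma}}|$. By Lemma 2.1(1), the remaining contribution of $m_3$ is at most
$$\frac\pi\tau\int e^{-R\delta|\xi|}|\hat m_3|^2\le\frac{C\varepsilon^2}{\tau R\delta}\le\frac CR .$$

*Large scales.* By dominated convergence, the contribution of $\sigma$ to $S^{>\rho}$ is at most $I^{>\rho}[u_\gamma]+o(1)$.

*Intermediate scales.* The function $\partial_1u$ is the convolution in $x_1$ of $\partial_1u_{(1-\eta)\gamma}$ with a probability density. Hence
$$|\widehat{\partial_1u}(\xi)|\le|\widehat{\partial_1u_\gamma}((1-\eta)\xi_1,\xi_2)| .$$
The weight $w_{r,\rho}/|\xi|=\int_r^\rho e^{-t|\xi|}dt$ decreases in $|\xi|$. A change of variables therefore gives
$$I^{R\delta,\rho}[u]\le(1-\eta)^{-1}I^{R\delta,\rho}[u_\gamma]\le I^{R\delta,\rho}[u_\gamma]+C\eta L .$$

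Adding these estimates and using Lemma 2.3(1) and (2), we obtain
$$S\le I^{>R\delta}[u_\gamma]+\sqrt\Lambda\ell\,H(R,\phi)+C(\rho^{1/2}+R^{-1/2})+o(1).$$
By Lemma A.2, $I^{>R\delta}[u_\gamma]=\frac{2\ell}{\sqrt\Lambda}(L-\ln R)+W(\gamma)+c_0+o(1)$. Insert this into (2.9) and let $\delta\to0$. Then let $\rho\to0$ and $R\to\infty$, using (2.5). This gives $\limsup F\le W(\gamma)+c_*$.

The remaining assertions of Theorem 1.2 are the usual consequences of Γ-convergence and compactness. ∎

## 4. Solution for the limit problem

Let $\lambda>1$ and $M\in C^2$, and let $\gamma$ minimize $W$. Put $A_\pm=\{\gamma'=\pm s\}$, with indicator functions $\chi_\pm$. For $y_1<y_2$, let $p$ and $q$ be the measures of $A_+$ and $A_-$ in $(y_1,y_2)$. Then $W=2W_1+W_2$, where
$$W_1=\int_0^\ell\!\int_{y_1}^{y_1+\ell/2}\kappa(p,q)\,dy_2\,dy_1,\qquad\kappa(p,q)=\frac1{\sqrt{(p+q)^2+s^2(p-q)^2}}-\frac1{\sqrt\lambda\,(p+q)},$$
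and $W_2$ is Lipschitz with respect to $\|\gamma\|_\infty$. We use no other property of $W_2$, so we may reflect $\gamma\mapsto-\gamma$ and $y\mapsto-y$.

The kernel has two properties that we need:

- $\kappa$ is $pq$ times a smooth positive function which is homogeneous of degree $-3$ on the closed quadrant minus the origin.
- $(\partial_q-\partial_p)\kappa\ge c(p+q)^{-2}$ whenever $q\le(p+q)/4$.

*Proof of Theorem 1.3(1).* We show that $\gamma$ is affine near each density point of $A_+$ or $A_-$. Suppose that $0$ is a density point of $A_+$, but $A_-$ has positive measure in every neighbourhood of $0$.

Since $\gamma'(0)=s$, we have $|\gamma(0)|<1$. Fix $r_0<\ell/8$ such that $|\gamma|<1$ on $[-r_0,r_0]$ and $A_-$ has density at most $1/100$ in $(-t,t)$ for all $t\le3r_0$. Fix also $\zeta\in C_c^\infty((-r_0,r_0)\setminus\{0\})$ with $\int_{A_-}\zeta'=1$. This is possible because $\chi_-$ is nonconstant on one side of $0$.

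Let $r$ be small. By the weak type estimate for the maximal function, there are $y_-\in(-2r,-r)$ and $y_+\in(r,2r)$ with the following property: $A_-$ has density at most $1/4$ in every interval of length at most $r_0$ which contains $y_-$ or $y_+$. Put $T=(y_-,y_+)$ and $\alpha=|A_-\cap T|>0$.

First replace $A_-$ by $A_-\setminus T$, and consider the integrand of $W_1$. It becomes zero on subintervals of $T$. It does not increase on the other intervals of length at most $r_0$. On such an interval which contains $T$, it decreases by at least $c\alpha(y_2-y_1)^{-2}$. On longer intervals it changes by $O(\alpha)$. Altogether, $W_1$ decreases by at least $c\alpha\ln(r_0/r)-C\alpha$.

Next apply the diffeomorphism ${\rm id}+\alpha\zeta$ to the new set. This volume-fixing variation (cf. [Mag]) restores the measure of $A_-$ exactly. It changes $p$, $q$ and the Jacobians by factors $1+O(\alpha)$. By the first property of $\kappa$, it changes $W_1$ by $O(\alpha)$.

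The resulting slopes define a function which agrees with $\gamma$ outside $(-r_0,r_0)$ and differs from it uniformly by $O(\alpha)$. For small $r$, this function lies in $\mathcal Z$ and has smaller energy. This is a contradiction. ∎

*Proof of Theorem 1.3(2).* Call an open interval on which $\gamma$ is affine a facet. By part 1, facets cover almost every point.

Suppose that there are infinitely many corners. By compactness and reflection, we may assume that each interval $(0,r)$ contains facets of both slopes, and that $\gamma>-1$ on $[-\rho,\rho]$ for some $\rho<\ell/4$.

*Step 1: First variation.* Let $y\in(0,\rho/2)$ lie in an ascending facet. Let $\mu_+(y)$ be the derivative of $\iint_{-\rho<y_1<y_2<\rho}\kappa$ under insertion of additional length into this facet. Write $\kappa[y_1,y_2]$ for the value of the kernel on an interval, and put $\Omega_y=(-\rho,y)\times(y,\rho)$. Then
$$\mu_+(y)=\iint_{\Omega_y}\kappa_p+\int_{-\rho}^y\kappa[y_1,y]\,dy_1+\int_y^\rho\kappa[y,y_2]\,dy_2 .$$
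All integrands here and below vanish near $(y,y)$, where $q=0$.

We write the last two terms as integrals over $\Omega_y$ of $\partial_{y_2}\kappa$ and $\partial_{y_1}\kappa$. The boundary terms at $\pm\rho$ are bounded uniformly in $y$. Up to $O(1)$, the quantity $\mu_+(y)$ is then the integral over $\Omega_y$ of the function which equals

- $-\kappa_p$ on $A_+\times A_+$,
- $-\kappa_q$ on $A_+\times A_-$ and on $A_-\times A_+$,
- $\kappa_p-2\kappa_q$ on $A_-\times A_-$.

The function $\Phi(p,q)=-\int_p^\infty\kappa(t,q)\,dt$ is bounded, so $-\partial_{y_1}\partial_{y_2}\Phi$ has a bounded integral over $\Omega_y$. On the three sets above, this derivative equals $\kappa_p$, $\kappa_q$ and $\Phi_{qq}$ respectively. Adding it gives
$$\mu_+(y)=\iint_{\Omega_y}\chi_-(y_1)\chi_-(y_2)\,\Xi(p,q)+O(1),\qquad\Xi(p,q)=-\int_p^\infty(\partial_p-\partial_q)^2\kappa(t,q)\,dt .$$
We compute
$$-(\partial_p-\partial_q)^2\kappa=4s^2\,\frac{(p+q)^2-2s^2(p-q)^2}{((p+q)^2+s^2(p-q)^2)^{5/2}}.$$
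Since $2s^2<1$, it follows that $\Xi\ge c(p+q)^{-2}$. The analogous statements hold for the derivative $\mu_-$ on descending facets. Thus
$$\mu_\pm(y)\ge c\,\Psi_\pm(y)-C,\qquad\Psi_\pm(y)=\iint_{\Omega_y}\frac{\chi_\mp(y_1)\chi_\mp(y_2)}{(y_2-y_1)^2}. \tag{4.1}$$

*Step 2: A uniform bound.* Fix points $0<z_-<z_+<\rho/2$ in a descending and an ascending facet, respectively. Let $0<y_+<y_-<z_-$ lie in an ascending and a descending facet, respectively. Shorten the facets at $y_\pm$ by a small $t>0$, and lengthen those at $z_\pm$ by $t$.

This moves the pieces of the graph in between by $0$ or $-st$ in the $x_1$-direction. The new graph is therefore admissible. Outside $(0,\rho/2)$ nothing changes, so all terms of $W$ other than the local double integral change by $O(t)$. Minimality gives
$$\mu_+(y_+)+\mu_-(y_-)\le\mu_+(z_+)+\mu_-(z_-)+C .$$
Every facet point close enough to $0$ can serve as $y_+$ or as $y_-$. By (4.1), $\Psi_\pm$ is therefore bounded on the facets of slope $\pm s$ in a right neighbourhood of $0$. By Fatou's lemma, $\Psi_+(0)$ and $\Psi_-(0)$ are finite.

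*Step 3: Contradiction.* Let $\vartheta_1(r)$ and $\vartheta_2(r)$ be the densities of $A_-$ in $(-r,0)$ and $(0,r)$. The finiteness of $\Psi_\pm(0)$ implies
$$\int_0^\rho\big(\vartheta_1\vartheta_2+(1-\vartheta_1)(1-\vartheta_2)\big)\frac{dr}r<\infty .$$
The densities are Lipschitz in $\ln r$, so the integrand in brackets tends to zero as $r\to0$. By continuity, $\vartheta_2$ tends to $0$ or to $1$.

Suppose that $A_+$ has vanishing density to the right of $0$; the other case is symmetric. Take $y\to0$ in ascending facets, and let $\eta\to0$ be the density of $A_+$ in $(0,2y)$. For $4\eta y\le r\le y$, the set $A_-$ fills at least half of both $(y-r,y)$ and $(y,y+r)$. Hence $\Psi_+(y)\ge c\ln\frac1{4\eta}\to\infty$, contradicting Step 2. ∎

## Appendix A. Representations of the stray field energy

**Lemma A.1 (Fourier representation).** One has $S[m]=\int\Sigma_m(\xi)\,d\xi$ with $\Sigma_m\ge0$, and the following statements hold.

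1. If $m$ is independent of $x_3$, then
$$\Sigma_m=\frac\pi2a(\tau|\xi|)\frac{|\hat\sigma|^2}{|\xi|}+\frac\pi\tau b(\tau|\xi|)|\hat m_3|^2,$$
without the last term if $\tau=0$.
2. In general, $\Sigma_m\ge\dfrac{\pi|\hat\sigma|^2}{2|\xi|(1+\tau|\xi|)}$.
3. For $\tau>0$ and $m,m'\in\mathcal A$, one has $\int|\sqrt{\Sigma_m}-\sqrt{\Sigma_{m'}}|^2d\xi\le\frac\pi\tau\langle|m-m'|^2\rangle$.

*Proof.* For $\tau=0$ there is nothing to prove. For $\tau>0$, put $\Sigma_m=\pi\tau^{-2}\int_{\mathbb R}|\hat{\mathbf h}(\xi,x_3)|^2dx_3$. For fixed $\xi\ne0$, the field $\hat{\mathbf h}(\xi,\cdot)$ is the orthogonal projection of the transform of $(m-M)\chi_{(0,\tau)}$ onto $\{(i\xi\varphi,\varphi'):\varphi\in H^1(\mathbb R)\}$. This gives (3).

For (2), take $\varphi=e^{-|\xi|\,{\rm dist}(x_3,[0,\tau])}$. The corresponding field has squared norm $2|\xi|+\tau|\xi|^2$, and its inner product with the transformed magnetization has modulus $\tau|\hat\sigma|$.

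In (1), the charge is $\hat\sigma\chi_{(0,\tau)}$ plus point charges $\hat m_3$ at $x_3=0$ and $-\hat m_3$ at $x_3=\tau$. Integrate it against the Green's function $e^{-|\xi||x_3-x_3'|}/(2|\xi|)$. The cross terms vanish by symmetry about $x_3=\tau/2$, and the diagonal terms give the formula. ∎

**Lemma A.2 (Renormalized Coulomb energy).** For $\gamma\in\mathcal Z$,
$$\lim_{\rho\to0}\Big(I^{>\rho}[u_\gamma]-\frac{2\ell}{\sqrt\Lambda}\ln\frac1\rho\Big)=W(\gamma)+c_0\in(-\infty,\infty].$$

*Proof.* Define $K_\rho$ like $K$, with each $|x+j\ell e_2|$ replaced by $(|x+j\ell e_2|^2+\rho^2)^{1/2}$. For $\rho<\rho'$, the difference $K_\rho-K_{\rho'}$ is the periodization of an integrable kernel on $\mathbb R^2$ with multiplier $2\pi w_{\rho,\rho'}/|\xi|$.

The measure $\sigma_\gamma=\partial_1u_\gamma-\nabla\cdot M$ has compact support and total mass zero. Moreover, $\nabla K_{\rho'}\to0$ locally uniformly as $\rho'\to\infty$. Hence
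$$I^{>\rho}[u_\gamma]=\frac14\iint K_\rho(x-x')\,d\sigma_\gamma(x)\,d\sigma_\gamma(x').$$

The measure $\partial_1u_\gamma$ is the image of $2\,dy$ under $\Gamma$. The terms containing $M$, and those coming from $j\neq0$, converge as $\rho\to0$. In the remaining term, the difference
$$\big(|\Gamma(y+h)-\Gamma(y)|^2+\rho^2\big)^{-1/2}-(\Lambda h^2+\rho^2)^{-1/2}$$
is nonnegative and increases as $\rho\downarrow0$, because $|\Gamma(y+h)-\Gamma(y)|^2\le\Lambda h^2$. The claim follows from monotone convergence and
$$\int_{-\ell/2}^{\ell/2}\frac{dh}{\sqrt{\Lambda h^2+\rho^2}}=\frac2{\sqrt\Lambda}\ln\frac{\sqrt\Lambda\ell}\rho+o(1).\qquad∎$$
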